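\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2}\partial\bar\partial}
\newcommand{\cP}{{\cal P}}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE MOSER-TRUDINGER}\\[2pt]
{\Large\bf INEQUALITY ON K\"AHLER-EINSTEIN MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf ABSTRACT:} We give a short proof of the strong Moser-Trudinger
inequality of Phong, Song, Sturm and Weinkove, including its
group-invariant form. Along the continuity path, the Monge-Amp\`ere
equation implies a linear differential inequality. Integrating it gives the
uniform estimate that is needed. Neither the K\"ahler-Ricci flow nor
geodesics of K\"ahler metrics are used.

\section{Introduction}

On a Fano manifold without holomorphic vector fields, a K\"ahler-Einstein
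metric exists exactly when Ding's energy functional is proper. This paper
concerns the sharp form of this properness. Let $X$ be a compact complex
manifold of dimension $n$ with $c_1(X)>0$, and let $\omega$ be a K\"ahler
form with ${\rm Ric}(\omega)=\omega$. Write
\[
V=\int_X\omega^n,\qquad d\mu=\frac{\omega^n}{V},\qquad
\cP=\Big\{\phi\in C^\infty(X,\mathbb R)\ \Big|\
\omega_\phi=\omega+\ddb\phi>0\Big\}.
\]
The functionals of Aubin and Ding are given, for $\phi\in\cP$, by
\begin{align}
J(\phi)&=\frac{\sqrt{-1}}{2V}\sum_{j=0}^{n-1}\frac{n-j}{n+1}
\int_X\partial\phi\wedge\bar\partial\phi\wedge\omega^{n-1-j}
\wedge\omega_\phi^j, \label{J}\\
F(\phi)&=J(\phi)-\int_X\phi\,d\mu-\log\int_Xe^{-\phi}d\mu. \nonumber
\end{align}
In the absence of holomorphic vector fields, Tian \cite{T97} and Tian-Zhu
\cite{TZ} obtained $F\geq AJ^\gamma-B$ for a small exponent $\gamma>0$.
Tian conjectured that one can take $\gamma=1$, and Phong, Song, Sturm and
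Weinkove \cite{PSSW} proved this. We give a new proof of their two theorems.

\begin{theorem}\label{main}
If $X$ carries no non-zero holomorphic vector field, then there are
constants $A,B>0$ such that every $\phi\in\cP$ satisfies
\begin{equation}\label{MT}
F(\phi)\ \geq\ A\,J(\phi)-B.
\end{equation}
\end{theorem}

In general, let $K$ be the stabilizer of $\omega$ in the identity component
${\rm Aut}^0(X)$ of the automorphism group.

\begin{theorem}\label{general}
Let $G\subset K$ be a closed subgroup with finite centralizer in $K$. Then
there are constants $A,B>0$ such that (\ref{MT}) holds for every
$G$-invariant $\phi\in\cP$. If ${\rm Aut}^0(X)$ has finite center, one may
take $G=K$.
\end{theorem}

Two methods of proof are known. The one in \cite{PSSW} follows Aubin's
continuity path \cite{A} backwards from $\omega$. It smooths the metrics on
the path by the K\"ahler-Ricci flow, and derives H\"older estimates for
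their Ricci potentials. This gives an exponent $\gamma<1$ for a restricted
class of potentials, and a second argument along the path upgrades the
result to (\ref{MT}). The other method is the variational one of
Darvas-Rubinstein \cite{DR} (see also \cite{BBJ}). It also gives an
inequality modulo automorphisms, which we do not treat. Its final step is
brief, but it rests on weak geodesics in the space of finite energy
potentials, on Berndtsson's convexity theorem \cite{Be}, on compactness and
regularity theorems for weak minimizers \cite{BBEGZ}, and on the uniqueness
of K\"ahler-Einstein metrics.

Our proof uses the same path as \cite{T97} and \cite{PSSW}, which we write as
\begin{equation}\label{MA}
\omega_{\psi_t}^n=e^{-f_t}\omega^n,\qquad
f_t=t\psi_t+(1-t)\phi,\qquad 0\leq t\leq1,
\end{equation}
with $\psi_1=0$. There are two steps.

\bigskip
{\bf Step 1.} Find $\epsilon,M>0$, independent of $\phi$, such that
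\begin{equation}\label{L2}
\int_Xe^{-2f_t}d\mu\leq M\qquad\mbox{for } 1-\epsilon\leq t\leq 1.
\end{equation}

{\bf Step 2.} Insert (\ref{L2}) in Ding's formula for $F(\phi)$, and obtain
(\ref{MT}) with $A=\epsilon/2$.

\bigskip
$\bullet$ The new argument is Step 1, given in sections 2--4. The
arithmetic-geometric mean inequality turns (\ref{MA}) into
$\Delta f_t+tf_t+n(1-t)\geq0$, where $\phi$ no longer appears. The $L^1$
norm of a non-negative function is its integral, and $\int_Xf_t\,d\mu$
vanishes to higher than first order in $f_t$. So we can invert $\Delta+1$
with data in $L^1$. No pointwise estimate along the path is required, and
there is nothing to smooth.

\medskip
$\bullet$ Step 2, in section 5, is an application of the Cauchy-Schwarz
inequality. Theorem \ref{general} is proved in the same section.

\medskip
$\bullet$ Besides linear elliptic theory, we quote three classical results.
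Two of them, Matsushima's theorem \cite{Ma} and the existence of the path
\cite{BM}, are also inputs to \cite{PSSW}. The third is H\"ormander's local
integrability lemma \cite{H}. Each is stated where it is first used.

\bigskip
{\bf Remark} \ The plan of combining Ding's formula \cite{Di} with a
continuity argument near $t=1$, based on the invertibility of $\Delta+1$, is
Tian's \cite{T97}. Converting a one-sided bound into an integral bound is a
familiar device. It is applied to the Ricci potential in
\cite[Lemma 5]{PSSW}, and to the curvature in \cite{TW}. An integral
estimate for a K\"ahler metric in terms of its volume form appears, for
another purpose, in \cite[Lemma 4.2]{GSS}.

\section{Proof of Step 1}

Let $\Delta u={\rm tr}_\omega(\ddb u)$, and let $\Lambda$ be the kernel of
$\Delta+1$ on real functions. The norms $\|\cdot\|_p$ and orthogonality refer
to the probability measure $\mu$. Constants $C,C_0,C_1,\dots$ are positive
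and depend only on $(X,\omega)$. We use the following two facts.

\medskip
{\bf Matsushima's theorem} \cite{Ma}. {\it For $\lambda\in\Lambda$, the
Hamiltonian vector field of $\lambda$ with respect to $\omega$ is a real
holomorphic Killing field. The Lie algebra of ${\rm Aut}^0(X)$ is the
complexification of that of $K$.}

\medskip
{\bf The Bando-Mabuchi path} \cite[\S5]{BM}. {\it Let $\phi\in\cP$ satisfy
$\int_Xe^{-\phi}d\mu=1$, and let $0<\tau<1$. Then (\ref{MA}) has at most one
solution $\psi_\tau\in\cP$ at $t=\tau$, and any such solution extends to a
smooth family of solutions $\psi_t\in\cP$, $0\leq t\leq\tau$.}

\medskip
In \cite{BM} the equation is written as $\eta_u^n=e^{h-tu}\eta^n$, where $h$
is the normalized Ricci potential of a K\"ahler form $\eta$. This is
(\ref{MA}) with $\eta=\omega_\phi$ and $u=\psi_t-\phi$, because then
$e^h\eta^n=e^{-\phi}\omega^n$. The statement is qualitative: the estimates in
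its proof depend on $\phi$, and we use none of them.

\medskip
Assume now that $X$ has no non-zero holomorphic vector field. Then each
$\lambda\in\Lambda$ is constant, so $\Lambda=0$. Fix $\phi\in\cP$. Adding a
constant to $\phi$ changes neither $F$ nor $J$, so we may assume that
\begin{equation}\label{norm}
\int_Xe^{-\phi}d\mu=1.
\end{equation}
The map $(\psi,t)\mapsto\log(\omega_\psi^n/\omega^n)+t\psi+(1-t)\phi$ vanishes
at $(0,1)$. Its derivative in $\psi$ there is the isomorphism
$\Delta+1:C^{2,\alpha}\to C^\alpha$, where $0<\alpha<1$. The implicit function
theorem and elliptic regularity give a smooth family of solutions of
(\ref{MA}) for $t$ near $1$, with $\psi_1=0$. By the result of Bando-Mabuchi,
it extends to a smooth family on $[0,1]$.

Set $q=1+\frac1n$. The main estimate is the following.

\begin{lemma}\label{gap}
There are constants $\delta,C_0,M>0$, depending only on $(X,\omega)$, with
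the following property. Let $\phi,\psi\in\cP$, $t\in[0,1]$ and
$f=t\psi+(1-t)\phi$. Suppose that $\omega_\psi^n=e^{-f}\omega^n$, that
$f\perp\Lambda$, and that $\|f\|_q\leq\delta$. Then
\[
\|f\|_q\leq C_0(1-t)\qquad\mbox{and}\qquad\int_Xe^{-2f}d\mu\leq M.
\]
\end{lemma}

To deduce Step 1, put $\epsilon=\min(1,\delta/(2C_0))$. By the lemma, the
continuous function $t\mapsto\|f_t\|_q$ takes no value in
$(\delta/2,\delta]$ on the interval $[1-\epsilon,1]$. It vanishes at $t=1$,
so it is at most $\delta/2$ on the whole interval. The second conclusion of
the lemma is then (\ref{L2}).

\section{Proof of Lemma 1}

We need two standard estimates, which involve only the fixed metric
$\omega$. Their proofs are in section 4.

\begin{lemma}\label{linear}
If $u$ is smooth and $u\perp\Lambda$, then
$\|u\|_q\leq C\,\|(\Delta+1)u\|_1$.
\end{lemma}

\begin{lemma}\label{exp}
For each $p\geq1$ there are $\delta_0,M>0$, depending only on $p$ and
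$(X,\omega)$, such that $\int_Xe^{p|f|}d\mu\leq M$ for all $f\in\cP$ with
$\|f\|_1\leq\delta_0$.
\end{lemma}

\noindent
{\it Proof of Lemma \ref{gap}.} Take $\delta_0$ and $M$ from Lemma \ref{exp}
with $p=2n+2$, and let $\delta\leq\min(1,\delta_0)$. We have $f\in\cP$ by
convexity, and $\|f\|_1\leq\|f\|_q\leq\delta$. Hence
$\int_Xe^{p|f|}d\mu\leq M$, which contains the second conclusion.

The arithmetic-geometric mean inequality gives
$n+\Delta\psi\geq ne^{-f/n}\geq n-f$. Since $n+\Delta\phi>0$, it follows that
$n+\Delta f\geq t(n-f)$, that is,
\begin{equation}\label{key}
w:=\Delta f+tf+n(1-t)\ \geq\ 0.
\end{equation}
Therefore $\|w\|_1=\int_Xw\,d\mu=t\int_Xf\,d\mu+n(1-t)$. Since
$(\Delta+1)f=w+(1-t)(f-n)$ and $\|f\|_1\leq1$, we get
\begin{equation}\label{L1}
\|(\Delta+1)f\|_1\leq t\int_Xf\,d\mu+(2n+1)(1-t).
\end{equation}

Let $r=1+\frac1{2n}$, so that $\frac rq+\frac1p=1$. For real $x$ we have
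\[
0\leq e^{-x}-1+x\leq\min(1,x^2)\,e^{|x|}\leq|x|^re^{|x|}.
\]
The equation gives $\int_Xe^{-f}d\mu=1$. By H\"older's inequality,
\begin{equation}\label{mean}
0\leq\int_Xf\,d\mu=\int_X(e^{-f}-1+f)\,d\mu
\leq\int_X|f|^re^{|f|}d\mu\leq M^{1/p}\|f\|_q^r.
\end{equation}
Lemma \ref{linear}, (\ref{L1}) and (\ref{mean}) yield
\[
\|f\|_q\leq C_1\|f\|_q^r+C_1(1-t),
\]
with $C_1$ independent of $\delta$. As $r>1$, we can choose $\delta$ so small
that $C_1\delta^{r-1}\leq\frac12$. Then $\|f\|_q\leq2C_1(1-t)$. Q.E.D.

\section{Two Estimates for a Fixed Metric}

{\it Proof of Lemma \ref{linear}.} We argue by duality. Given a smooth
function $g$, let $g^\perp$ be its component orthogonal to $\Lambda$. Since
$\Lambda$ is a finite-dimensional space of smooth functions,
$\|g^\perp\|_{n+1}\leq C\|g\|_{n+1}$. Solve $(\Delta+1)v=g^\perp$ with
$v\perp\Lambda$. In real dimension $2n$, the Sobolev space $W^{2,n+1}$ embeds
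in $C^0$, so the elliptic $L^{n+1}$ estimate gives
$\sup_X|v|\leq C\|g\|_{n+1}$. Hence
\[
\int_Xug\,d\mu=\int_Xug^\perp d\mu=\int_Xv\,(\Delta+1)u\,d\mu
\leq C\,\|g\|_{n+1}\|(\Delta+1)u\|_1.
\]
The exponent conjugate to $n+1$ is $q$. Q.E.D.

\bigskip
Lemma \ref{exp} is a variant of Tian's proof that the $\alpha$-invariant is
positive \cite{T87}, and much more general statements are in \cite{DK}. We
derive it from the following local fact. Here $B_R$ is the ball $\{|z|<R\}$
in $\mathbb C^n$, and $dm$ is Lebesgue measure.

\medskip
{\bf H\"ormander's lemma} \cite[Proposition 4.4.5]{H}. {\it There is a
constant $c_n$ such that $\int_{B_{1/2}}e^{-u}dm\leq c_n$ for every
plurisubharmonic function $u$ on $B_1$ with $u(0)=0$ and $u<1$.}

\bigskip
\noindent
{\it Proof of Lemma \ref{exp}.} Near any point of $X$ we can write
$\omega=\ddb\rho$, with $\rho$ vanishing at that point. After dilating
coordinates centered there, we may assume that the chart contains
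$\overline{B_6}$, and that $p|\rho|\leq\frac18$ on $B_6$. Finitely many of the
corresponding balls $B_1$ cover $X$, and $d\mu$ is comparable to $dm$ on each
$B_6$. So it suffices to bound $\int_{B_1}e^{p|f|}dm$ in one such chart.

The function $v=p(f+\rho)$ is plurisubharmonic. If $\delta_0$ is small, the
average of $|v|$ over each ball of radius $1$ in $B_6$ is at most $\frac14$.
Thus $v(a)\geq-\frac14$ for some $a\in B_1$, and the mean value inequality
gives $v\leq\frac14$ on $B_5$. H\"ormander's lemma therefore applies to
$u(z)=v(a+4z)-v(a)$. The ball of radius $2$ about $a$ contains $B_1$, so
\[
\int_{B_1}e^{-v}dm\leq4^{2n}e^{1/4}c_n.
\]
Finally, $p|f|\leq|v|+\frac18\leq1-v$ on $B_1$. Q.E.D.

\section{Proofs of the Main Theorems}

{\it Proof of Theorem \ref{main}.} It remains to carry out Step 2. Let
$E(u)=\int_Xu\,d\mu-J(u)$ be the Aubin-Mabuchi energy. Recall that its
derivative at $u\in\cP$ in the direction $\chi$ is
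$\frac1V\int_X\chi\,\omega_u^n$. Its second derivative in that direction is
$-\frac{n\sqrt{-1}}{2V}\int_X\partial\chi\wedge\bar\partial\chi
\wedge\omega_u^{n-1}\leq0$. So $E$ is concave, and
\begin{equation}\label{concave}
E(v)\leq E(u)+\frac1V\int_X(v-u)\,\omega_u^n\qquad\mbox{for }u,v\in\cP.
\end{equation}

Let $\phi$ and $\psi_t$ be as in section 2. Put
$d\mu_t=\omega_{\psi_t}^n/V=e^{-f_t}d\mu$, and
\[
Q(t)=E(\psi_t)-E(\phi)+\int_X(\phi-\psi_t)\,d\mu_t.
\]
Then $Q\geq0$ by (\ref{concave}). Differentiating $\int_Xe^{-f_t}d\mu=1$
gives $t\int_X\dot\psi_t\,d\mu_t=\int_X(\phi-\psi_t)\,d\mu_t$, so $Q(t)$ is
the derivative of $t\,(E(\psi_t)-E(\phi))$. Using (\ref{norm}) and
$\psi_1=0$, we recover Ding's formula \cite{Di}:
\begin{equation}\label{Ding}
F(\phi)=-E(\phi)=\int_0^1Q(t)\,dt.
\end{equation}

Next, (\ref{concave}) with $u=\psi_t$ and $v=0$ says that
$E(\psi_t)\geq\int_X\psi_t\,d\mu_t$. With $\bar\phi=\int_X\phi\,d\mu$, this
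gives
\[
Q(t)\geq\int_X\phi\,d\mu_t-E(\phi)
=J(\phi)+\int_X(\phi-\bar\phi)\,e^{-f_t}d\mu.
\]
Every term in (\ref{J}) is non-negative, and the term $j=0$ is a fixed
positive multiple of the Dirichlet integral of $\phi$. So
$\|\phi-\bar\phi\|_2^2\leq C_2J(\phi)$ by the Poincar\'e inequality for
$\omega$. For $1-\epsilon\leq t\leq1$, the Cauchy-Schwarz inequality and
(\ref{L2}) now give
\[
Q(t)\geq J(\phi)-\sqrt{C_2MJ(\phi)}\geq\frac12J(\phi)-\frac12C_2M.
\]
Since $Q\geq0$ on the rest of $[0,1]$, we conclude from (\ref{Ding}) that
\[
F(\phi)\geq\frac\epsilon2\,J(\phi)-\frac\epsilon2\,C_2M.
\]
This is (\ref{MT}). Q.E.D.

\bigskip
\noindent
{\it Proof of Theorem \ref{general}.} As in \cite{PSSW}, the point is that
$G$-invariant functions are orthogonal to $\Lambda$. The projection $\lambda$
of such a function onto $\Lambda$ is $G$-invariant. By Matsushima's theorem,
the Hamiltonian flow of $\lambda$ is a one-parameter subgroup of $K$, and it
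commutes with $G$. The centralizer of $G$ is finite, so the flow is trivial.
Thus $\lambda$ is constant, and $\lambda=-\Delta\lambda=0$.

It follows that $\Delta+1$ is an isomorphism between the $G$-invariant
subspaces of $C^{2,\alpha}$ and $C^\alpha$. Let $\phi\in\cP$ be $G$-invariant
and satisfy (\ref{norm}). The implicit function theorem in these subspaces
starts the path at $\psi_1=0$, and the result of Bando-Mabuchi extends it to
$[0,1]$. Each $\psi_t$ is $G$-invariant, by uniqueness for $0<t<1$ and by
continuity at $t=0$. Hence $f_t\perp\Lambda$ for all $t$. Lemma \ref{gap} then
gives (\ref{L2}) as in section 2, and Step 2 is unchanged.

For the last assertion, an element of the center of $K$ acts trivially on the
Lie algebra of $K$, hence on its complexification. It is therefore central in
the connected group ${\rm Aut}^0(X)$. So if ${\rm Aut}^0(X)$ has finite
center, then $G=K$ has finite centralizer in $K$. Q.E.D.

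\end{document}
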